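\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sym}{\diamondsuit}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\conv}{conv}
\title{Symmetrization processes of compact sets:\\ convergence in shape and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the iterated Steiner or Schwarz symmetrals of any compact set converge in shape, with rotations that depend only on the subspaces. We then characterize stable and universal sequences, and show that directions with discrepancy $O(N^{-1/2})$ are universal, the exponent being sharp. This settles two problems of Bianchi, Burchard, Gronchi and Vol\v{c}i\v{c}.
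\end{abstract}

\section{Introduction}

Many geometric inequalities are proved by turning a set into a ball through repeated Steiner symmetrizations. Random directions achieve this almost surely, by a theorem of Mani-Levitska \cite{Ma}, and directions drawn from a finite set always produce a limit, by a theorem of Klain \cite{Kl}. For general directions there may be no limit, because the symmetrals can keep turning forever \cite{BKLYZ,BF}. Bianchi, Burchard, Gronchi and Vol\v{c}i\v{c} \cite{BBGV} proved that, if the angles between consecutive directions are square-summable, the symmetrals of a compact set \emph{converge in shape}, that is, they converge after suitable rotations. Their Problem 6.2 asks whether the hypothesis on the directions can be dropped.

We denote by $\C^n$, $\K^n$ and $\K^n_n$ the nonempty compact sets, the convex ones, and the convex ones with interior points in $\R^n$, $n\ge2$. Schwarz symmetrization, which is Steiner symmetrization in the case of hyperplanes, is denoted by $S$. As in \cite{U23}, $\F$ is a family of symmetrizations on $\K^n$ that contains the Minkowski symmetrization $M$ and the fiber symmetrization $F$ (see Section 2). The following terms come from \cite{CD,BGG1,U23}.

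\begin{definition}
Let $\sym$ be a symmetrization on a class $\mathcal E$. A sequence of subspaces $(H_m)$ is \emph{stable} if $\sym_{H_m}\cdots\sym_{H_k}K$ converges as $m\to\infty$ for all $k$ and all $K\in\mathcal E$. It is \emph{shape-stable} if $A_m\sym_{H_m}\cdots\sym_{H_k}K$ converges, for rotations $A_m$ independent of $k$ and $K$. It is \emph{weakly universal} if it is stable on $\K^n_n$ and all the limits are balls centered at the origin. For Steiner symmetrization the radius is fixed by the volume, and we say \emph{universal}.
\end{definition}

Ulivelli \cite[Theorems 1.4 and 3.4]{U23} proved that all the members of $\F$ have the same stable and the same shape-stable sequences on $\K^n$. Recently he showed \cite{U26} that every sequence is shape-stable for $\F$ on $\K^n$ and for $M$ on $\C^n$, and that the rotations can be taken with square-summable increments. This answers Problem 6.2 for convex sets. His argument uses support functions, and it does not cover Steiner symmetrization of non-convex sets, whose limits need not be convex \cite[Example 2.4]{BBGV}. Our main result solves the problem in full.

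\begin{theorem}\label{main}
Let $(H_m)$ be any sequence of subspaces of $\R^n$ with $1\le\dim H_m\le n-1$. There are $A_m\in SO(n)$, with $\sum\|A_m-A_{m-1}\|^2<\infty$, such that the following hold for every $k$.
\begin{enumerate}
\item[(i)] For every $C\in\C^n$ the sets $A_mS_{H_m}\cdots S_{H_k}C$ converge to a compact set, both in Hausdorff distance and in symmetric difference.
\item[(ii)] For $1\le p<\infty$ and every nonnegative $f\in L^p(\R^n)$, the functions $A_mS_{H_m}\cdots S_{H_k}f$ converge in $L^p$. In particular this applies to measurable sets of finite measure.
\item[(iii)] With the same rotations, $(H_m)$ is shape-stable for every $\sym\in\F$ on $\K^n$ and for $M$ on $\C^n$.
\end{enumerate}
\end{theorem}

Taken alone, (iii) is the result of \cite{U26}. The one case left out, fiber symmetrization on $\C^n$, is false (Example \ref{fiber}). The main new tool is Theorem \ref{key}. It compares any number of Schwarz symmetrizations with a linear averaging process, and the error depends only on the loss of moment of inertia.

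The rotations can be described geometrically. Write $R_H$ for the reflection in $H$.

\begin{definition}\label{roll}
A closed subgroup $\Lambda$ of $O(n)$ \emph{rolls} along $(H_m)$, by means of $(U_m)\subset SO(n)$, if the increments $Q_m=U_m^{-1}U_{m-1}$ satisfy $\sum\|Q_m-\Id\|^2<\infty$ and, for all large $m$,
\[
\text{(a)}\ \ R_{H_m}\in U_m^{-1}\Lambda U_m,\qquad\qquad \text{(b)}\ \ R_{H_m}Q_mR_{H_m}=Q_m^{-1}.
\]
\end{definition}

If $H_m=u_m^\perp$, condition (b) says that the small rotation $Q_m$ acts in a plane containing $u_m$. Thus at each step a copy of $\Lambda$ is tilted, without twisting, until $H_m$ is one of its mirrors. The sequences treated in \cite[Theorem 2.2]{BBGV} are those along which the group generated by one reflection rolls.

\begin{theorem}\label{char}
Let $(H_m)$ be a sequence of hyperplanes and consider Steiner symmetrization.
\begin{enumerate}
\item[(i)] $(H_m)$ is stable on $\C^n$ if and only if it is stable on $\K^n_n$.
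\item[(ii)] $(H_m)$ is universal if and only if no closed subgroup $\Lambda\ne O(n)$ rolls along it.
\end{enumerate}
\end{theorem}

Recall that a universal sequence also turns every compact set into a ball \cite[Section 7]{BGG2}. Problem 5.2 of \cite{BBGV} asks whether this happens for every sequence of directions in the plane whose discrepancy has the minimal order $(\log N)/N$. Kronecker sequences are treated in \cite{BBGV}, and the van der Corput sequence by Asad and Burchard \cite{AB}. Much less is needed, in every dimension. For $(u_m)\subset\Sn$ let
\[
D(N)=\sup_V\Big|\frac{\#\{m\le N:u_m\in V\}}N-\sigma(V)\Big|,
\]
where $V$ runs over the spherical caps and $\sigma$ is the uniform probability measure.

\begin{theorem}\label{disc}
Let $\Theta:\mathbb N\to[1,\infty)$ be nondecreasing.
\begin{enumerate}
\item[(i)] If $\sum\Theta(N)^{-2}=\infty$ and $ND(N)=O(\Theta(N))$, then $(u_m^\perp)$ is universal. In particular $D(N)=O(\sqrt{(\log N)/N})$ suffices.
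\item[(ii)] Let $\sum\Theta(N)^{-2}<\infty$, and for $n\ge3$ suppose also that $\Theta(N)\ge\sqrt{N\log N}$. Then there is a non-universal sequence with $ND(N)=O(\Theta(N))$.
\end{enumerate}
\end{theorem}

Finally, it is asked in \cite{U23} whether a convergent sequence of hyperplanes must be stable, and this is proved there on $\K^n$ when the angles are summable. The answer depends on the dimension.

\begin{theorem}\label{convhyp}
In $\R^2$ every convergent sequence of lines is stable for Steiner symmetrization on $\C^2$. For $n\ge3$ there is a convergent sequence of hyperplanes which is not stable on $\K^n_n$ for any $\sym\in\F$.
\end{theorem}

Section 2 fixes the notation. Section 3 contains the comparison inequality and the convergence of the symmetrals. In Section 4 we describe the rotations and complete the proofs of the positive results. The counterexamples are collected in Section 5.

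\section{Preliminaries}

We write $\lambda$ for Lebesgue measure, $B^n$ for the unit ball, $C_\delta=C+\delta B^n$, and $I(C)=\int_C|x|^2dx$. The support function $h_K$ is defined on all of $\R^n$, and $P_H$ is the orthogonal projection onto $H$. Matrices carry the operator norm. Unless stated otherwise, sets converge in Hausdorff distance. By \cite[Lemma 3.1(i)]{BBGV}, for $X_m,L\in\C^n$,
\begin{equation}\label{par}
X_m\to L\quad\Longrightarrow\quad\lambda\big((X_m)_\delta\,\triangle\,L_\delta\big)\to0\quad\text{for all }\delta>0 .
\end{equation}

\paragraph{Averages.} The Borel probability measures on $O(n)$ form a compact metrizable space in the weak topology, on which convolution is jointly continuous. We write convolution as a product and identify $g\in O(n)$ with the Dirac mass at $g$. The idempotent measures are the Haar measures $\omega_G$ of closed subgroups $G$ \cite{We}.

Functions are acted on by $g\psi=\psi\circ g^{-1}$ and $\mu\psi=\int g\psi\,d\mu(g)$. This does not increase Lipschitz constants. If $\mu_j\to\mu$ and $\psi$ is continuous, then $\mu_j\psi\to\mu\psi$ locally uniformly. The same notation is used in finite-dimensional orthogonal representations, where $\omega_G$ is the orthogonal projection onto the vectors fixed by $G$. Every closed subgroup of $O(n)$ is the stabilizer of a vector in such a representation \cite[Chapter 0, Theorem 5.2]{Br}.

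We treat two cases together. In the \emph{reflection case} we put $\Gamma(H)=\{\Id,R_H\}$. In the \emph{Schwarz case} $\Gamma(H)$ is the group of all orthogonal maps fixing $H$ pointwise. For hyperplanes the two cases coincide. The Haar measure of $\Gamma(H)$ is denoted by $\mu_H$. Given $(H_m)$, we set
\[
\mu_m=\mu_{H_m},\qquad \pi_{m,k}=\mu_m\cdots\mu_{k+1}\quad(m>k\ge0),\qquad \pi_{m,k}=\Id\quad(m\le k).
\]

\paragraph{Minkowski and fiber symmetrization.} For $C\in\C^n$ we have $M_HC=(C+R_HC)/2$, while $F_HC$ is obtained by applying $M_H$ to each section $C\cap(x+H^\perp)$, $x\in H$. The family $\F$ consists of the symmetrizations $\sym$ on $\K^n$ such that each $\sym_H$ is monotone, has $H$-symmetric values, and sends $K+y$ to $K$ whenever $K$ is $H$-symmetric and $y\in H^\perp$. They satisfy $F_HK\subseteq\sym_HK\subseteq M_HK$ by \cite[Corollary 7.3]{BGG1}. Hence, by the Brunn--Minkowski inequality, in the reflection case
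\begin{equation}\label{supp}
h_{\sym_HK}\le\mu_Hh_K,\qquad\lambda(\sym_HK)\ge\lambda(K)\qquad(K\in\K^n).
\end{equation}

\paragraph{Schwarz symmetrization.} The set $S_HC$ is obtained by replacing each nonempty section $C\cap(x+H^\perp)$ by the closed, possibly degenerate, ball in $x+H^\perp$ with center $x$ and the same measure. The map $S_H$ preserves compactness, convexity, inclusions and volume. These properties and the Brunn--Minkowski inequality on the sections give
\begin{equation}\label{schw}
\lambda(S_HC\setminus S_HK)\le\lambda(C\setminus K),\qquad (S_HC)_\delta\subseteq S_H(C_\delta)\qquad(C,K\in\C^n).
\end{equation}
In the Schwarz case, \eqref{supp} holds with $\sym=S$ \cite[Lemma 4.1]{BGG2}. Indeed, if the section of $S_HK$ at $x$ has radius $r$, Urysohn's inequality for the section of $K$ gives $\mu_Hh_K(y)\ge x\cdot y+r|P_{H^\perp}y|$.

A nonnegative function is symmetrized through its level sets. This operation is nonexpansive in $L^p$, by \cite[Theorem 3.5]{LL} applied on each section.

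\section{Shape-Stability for Compact Sets}

We begin with the comparison inequality. Its constant does not depend on the number of symmetrizations. The proof uses the Legendre transform, in the manner of the duality theory of optimal transport.

\begin{theorem}\label{key}
In the Schwarz case, let $C\in\C^n$ and $C'=S_{H_m}\cdots S_{H_{k+1}}C$. Then $I(C')\le I(C)$, and every $1$-Lipschitz function $\psi$ on $\R^n$ satisfies
\[
\Big|\int_C\psi-\int_{C'}\pi_{m,k}\psi\Big|^2\le\lambda(C)\,\big(I(C)-I(C')\big).
\]
\end{theorem}

\begin{proof}
For a Lipschitz function $\varphi$ put
\[
\varphi^\sharp(x)=\sup_y\Big(x\cdot y-\frac{|y|^2}2-\varphi(y)\Big)=\frac{|x|^2}2+\sup_y\Big(-\frac{|x-y|^2}2-\varphi(y)\Big).
\]
If $\varphi$ is $|\varepsilon|$-Lipschitz, the second expression gives
\begin{equation}\label{leg}
\frac{|x|^2}2-\varphi(x)\le\varphi^\sharp(x)\le\frac{|x|^2}2-\varphi(x)+\frac{\varepsilon^2}2 .
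\end{equation}
Fix $H$ and $t\in\R$. The set $K=\{\varphi^\sharp\le t\}$ is compact and convex. If it is nonempty, then $h_K(y)\le t+|y|^2/2+\varphi(y)$ for all $y$. Averaging and using \eqref{supp},
\[
h_{S_HK}(y)\le t+|y|^2/2+\mu_H\varphi(y),
\]
which means that $S_HK\subseteq\{(\mu_H\varphi)^\sharp\le t\}$. By \eqref{schw},
\[
\lambda\big(S_HC\cap\{(\mu_H\varphi)^\sharp>t\}\big)\le\lambda\big(C\cap\{\varphi^\sharp>t\}\big).
\]
This is also true when $K$ is empty. Since $\lambda(S_HC)=\lambda(C)$, integration in $t$ gives $\int_{S_HC}(\mu_H\varphi)^\sharp\le\int_C\varphi^\sharp$. Iterating,
\[
\int_{C'}(\pi_{m,k}\varphi)^\sharp\le\int_C\varphi^\sharp .
\]
Now take $\varphi=\varepsilon\psi$ with $\varepsilon\in\R$, and apply \eqref{leg} once on each side. We get
\[
2\varepsilon\Big(\int_C\psi-\int_{C'}\pi_{m,k}\psi\Big)\le I(C)-I(C')+\varepsilon^2\lambda(C).
\]
As $\varepsilon$ is arbitrary, both claims follow.
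\end{proof}

Equality holds when $C$ is any ball, there is one hyperplane $u^\perp$, and $\psi(x)=x\cdot u$. The rotations will be chosen so as to make the linear process converge.

\begin{definition}
A \emph{frame} for $(H_m)$ is a sequence $(A_m)_{m\ge0}\subset O(n)$ together with a closed subgroup $G$ such that the measures $\tau_{m,k}=A_m\pi_{m,k}A_k^{-1}$ satisfy
\[
\tau_k:=\lim_{m\to\infty}\tau_{m,k}\ \text{ exists for every }k,\qquad\lim_{k\to\infty}\tau_k=\omega_G .
\]
\end{definition}

Letting $l\to\infty$ in $\tau_k=\tau_l\tau_{l,k}$ gives $\tau_k=\omega_G\tau_k$. It follows that a frame remains a frame under two operations:
\begin{equation}\label{ops}
\begin{aligned}
&A_m\mapsto g_mA_m,\ \ g_m\in G, &&\text{the group being unchanged;}\\
&A_m\mapsto a_mA_m,\ \ a_m\to a\in O(n), &&\text{the group becoming }aGa^{-1}.
\end{aligned}
\end{equation}

The next lemma is a form of the convergence principle of Kloss \cite{Ks} and Csisz\'ar \cite{Cs} for convolution products. We include the argument for completeness.

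\begin{lemma}\label{frame}
In both cases, every sequence of subspaces has a frame.
\end{lemma}

\begin{proof}
By compactness choose $m_j\to\infty$ such that $\pi_{m_j,k}\to\nu_k$ for all $k$, and $\nu_{m_j}\to\omega$. We have $\nu_k=\nu_l\pi_{l,k}$ for $l\ge k$. Taking $l=m_j\to\infty$ gives $\nu_k=\omega\nu_k$, and taking then $k=m_j\to\infty$ gives $\omega=\omega^2$. So $\omega=\omega_G$ for a closed subgroup $G$.

Suppose that $\pi_{m_i',k}\to\nu_k'$ for all $k$, along another sequence $m_i'\to\infty$. Passing to subsequences, assume $\nu'_{m_j}\to\rho$ and $\nu_{m_i'}\to\rho'$. As before, $\nu_k'=\rho\nu_k$ and $\nu_k=\rho'\nu_k'$. Taking $k=m_j\to\infty$ we obtain $\rho=\rho\omega$ and $\omega=\rho'\rho$. The second identity shows that $\rho$ is supported in one coset $aG$, and then the first gives $\rho=a\omega$. Hence $\nu_k'=a\nu_k$ for all $k$.

Thus, in the countable product of spaces of measures, every cluster point of $(\pi_{m,k})_k$ lies in the $O(n)$-orbit of $(\nu_k)_k$. Choose $A_m$ to minimize the distance from $(A_m\pi_{m,k})_k$ to $(\nu_k)_k$. Then $A_m\pi_{m,k}\to\nu_k$, so $\tau_k=\nu_kA_k^{-1}$ exists.

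Let $\tau$ be a cluster point of $(\tau_k)$. From $\nu_l=\tau_kA_k\pi_{k,l}$, $k\ge l$, we get $\nu_l=\tau\nu_l$, and hence $\omega=\tau\omega$. So $\tau$ is supported in $G$. Since also $\tau=\omega\tau$, we conclude that $\tau=\omega$.
\end{proof}

We now pass from averages to sets. The use of parallel sets is taken from \cite{BBGV}, and the comparison of mean widths from \cite{CD,U23}.

\begin{theorem}\label{conv}
Let $((A_m),G)$ be a frame and $l\ge1$.
\begin{enumerate}
\item[(i)] In the Schwarz case, for $C\in\C^n$ the sets $A_mS_{H_m}\cdots S_{H_l}C$ converge to a $G$-invariant compact set, in Hausdorff distance and in symmetric difference.
\item[(ii)] In the reflection case, for $\sym\in\F$ and $K\in\K^n$ the sets $A_m\sym_{H_m}\cdots\sym_{H_l}K$ converge to a $G$-invariant convex set. The same holds for $\sym=M$ and $K\in\C^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call the sequence $(X_m)$ and write $\omega=\omega_G$. All the $X_m$ lie in a fixed ball. So it suffices to show that any two cluster points $L,L'$ are equal and $G$-invariant.

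(i) Fix $\delta>0$ and put $E_m=(X_m)_\delta$, $v_m=\lambda(E_m)$, $i_m=I(E_m)$. For $m>k\ge l$, \eqref{schw} gives
\[
E_m\subseteq E_{m,k}:=A_mS_{H_m}\cdots S_{H_{k+1}}A_k^{-1}E_k .
\]
Here $\lambda(E_{m,k})=v_k$ and $i_m\le I(E_{m,k})\le i_k$. Thus $(v_m)$ and $(i_m)$ are nonincreasing, and so they converge. Let $\psi$ be $1$-Lipschitz with $|\psi|\le1$. By Theorem \ref{key},
\[
\Big|\int_{E_k}\psi-\int_{E_m}\tau_{m,k}\psi\Big|\le\sqrt{v_k(i_k-i_m)}+v_k-v_m .
\]
Let first $m\to\infty$ with $X_m\to L'$, and then $k\to\infty$ with $X_k\to L$. By \eqref{par},
\begin{equation}\label{ident}
\int_{L_\delta}\psi=\int_{L'_\delta}\omega\psi .
\end{equation}
This holds for every pair of cluster points, including the pair $(L',L')$. Therefore $\int_{L_\delta}\psi=\int_{L'_\delta}\psi$ for all $\psi$, and $L_\delta$, $L'_\delta$ agree up to a null set. If there were $x\in L\setminus L'$, then for small $\delta$ the ball $x+\delta B^n$ would lie in $L_\delta\setminus L'_\delta$. By symmetry, $L=L'$. For $g\in G$ we have $\omega g\psi=\omega\psi$, so \eqref{ident} shows in the same way that $gL=L$.

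Since $X_m\to L$, we have $\lambda(X_m\setminus L)\to0$. For each $\delta>0$ and large $m$ we also have $\lambda(L)\le\lambda((X_m)_\delta)\le\lambda(C_\delta)$. Hence $\lambda(L)\le\lambda(C)=\lambda(X_m)$, and so $\lambda(L\setminus X_m)\to0$ as well.

(ii) By \eqref{supp}, $h_{X_m}\le\tau_{m,k}h_{X_k}$. Hence the mean width of $X_m$ is nonincreasing, and $L,L'$ have the same mean width. The same two limits give $h_{L'}\le\omega h_L$. Both sides have the same integral over $\Sn$, so $h_{L'}=\omega h_L$. Using this also for the pair $(L,L)$, we get $h_{L'}=h_L=\omega h_L$.

For $\sym=M$ and $K\in\C^n$ we argue as in \cite{U20}. The set $X_m$ is a Minkowski mean of $2^{m-l+1}$ congruent copies of $K$. By the Shapley--Folkman--Starr theorem \cite[Section 3.1]{Sc}, its distance from $\conv X_m$ tends to $0$, and $(\conv X_m)$ is the process started from $\conv K$.
\end{proof}

\section{Stable and Universal Sequences}

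In the Schwarz case, we read Definition \ref{roll} with (a) replaced by $\Gamma(H_m)\subseteq U_m^{-1}\Lambda U_m$. The next result identifies the group of a frame as the smallest group that rolls. Finite-dimensional orbits and nearest points are also used in \cite{U26} to obtain square-summable increments. That property does not characterize the group, since condition (b) is needed for part (i) below.

\begin{theorem}\label{rolling}
In either case, let $((A_m),G)$ be a frame.
\begin{enumerate}
\item[(i)] If $\Lambda$ rolls by means of $(U_m)$, then $A_m=a_mg_mU_m$ with $g_m\in\Lambda$ and $a_m\to a\in O(n)$. Moreover $G\subseteq a\Lambda a^{-1}$.
\item[(ii)] There is a frame $((U_m),G')$, with $G'$ conjugate to $G$, such that $G'$ rolls by means of $(U_m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with an estimate in a fixed finite-dimensional orthogonal representation. Let $y$ be fixed by $\Gamma(H)$, and let $R_HQR_H=Q^{-1}$. Then $\mu_HQ^{-1}y=\mu_HR_HQ^{-1}y=\mu_HQy$, and so
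\[
\mu_HQ^{-1}y-y=\tfrac12\mu_H(Qy+Q^{-1}y-2y).
\]
In the representation, $Q+Q^{-1}-2=Q^{-1}(Q-1)^2$. As the representation is a Lipschitz map, there is a constant $c_0$ such that
\begin{equation}\label{second}
|\mu_HQ^{-1}y-y|\le c_0\|Q-\Id\|^2|y| .
\end{equation}

(i) Take a vector $v$ with stabilizer $\Lambda$ and put $x_m=U_m^{-1}v$. Then $x_{m-1}=Q_m^{-1}x_m$, and $\Gamma(H_m)$ fixes $x_m$ for large $m$. By \eqref{second} the numbers $\varepsilon_m=|x_m-\mu_mx_{m-1}|$ are summable, and
\[
|A_mx_m-\tau_{m,k}A_kx_k|\le\sum_{j>k}\varepsilon_j\qquad(m>k).
\]
As $m\to\infty$, $\tau_{m,k}A_kx_k$ tends to $\tau_kA_kx_k$, which is fixed by $G$. Hence $A_mU_m^{-1}v$ is a Cauchy sequence, and its limit $av$ is fixed by $G$. This means that $A_mU_m^{-1}\Lambda\to a\Lambda$ in $O(n)/\Lambda$ and $G\subseteq a\Lambda a^{-1}$.

(ii) Take $v$ with stabilizer $G$. Its orbit $\mathcal O$ is a compact submanifold. We claim that there are $\eta,c>0$ with the following property. If $x\in\mathcal O$ and $d=|x-\mu_Hx|\le\eta$, then there is $Q\in SO(n)$ such that $R_HQR_H=Q^{-1}$, the group $\Gamma(H)$ fixes $Qx$, and
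\begin{equation}\label{step}
\|Q-\Id\|\le cd,\qquad|Qx-\mu_Hx|\le cd^2 .
\end{equation}

For small $\eta$ the vector $\mu_Hx$ has a unique nearest point $y$ in $\mathcal O$. By uniqueness $\Gamma(H)$ fixes $y$, and $|y-x|\le2d$. The orbit map is a submersion, so $y=gx$ with $\|g-\Id\|=O(d)$, uniformly in $x$ by homogeneity. Put $H'=g^{-1}H$, so that $\Gamma(H')$ fixes $x$. Let $W=R_HR_{H'}$ and $Q=\exp(\frac12\log W)$. Then $\|Q-\Id\|=O(d)$, and $R_HWR_H=W^{-1}$ implies $R_HQR_H=Q^{-1}$. Consequently $Q^{-1}R_HQ=R_HW=R_{H'}$, that is, $QH'=H$. Hence $\Gamma(H)$ fixes $Qx$, and \eqref{second} completes the proof of the claim.

Put $\eta'=\min\{\eta/2,1/(8c)\}$. For a given $k$ let $v_m=\pi_{m,k}A_k^{-1}v$ and $s_m=|v_m-v_{m-1}|$. Since each $\mu_m$ is an orthogonal projection,
\[
\sum_{m>k}s_m^2=|v|^2-|\tau_kv|^2,
\]
which tends to $0$ as $k\to\infty$. Fix $k$ so that $s_m\le\eta'$ for all $m>k$ and $2c\sum_{m>k}s_m^2\le\eta'$.

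Starting from $x_k=v_k$, we define $x_m=Q_mx_{m-1}$ by applying the claim to $x_{m-1}$ and $H_m$. Write $w_m=x_m-v_m$ and $t_m=|w_{m-1}-\mu_mw_{m-1}|$. We show by induction that the construction is possible and that
\begin{equation}\label{ind}
|w_m|+2c\sum_{j=k+1}^mt_j^2\le2c\sum_{j=k+1}^ms_j^2 .
\end{equation}
This is trivial for $m=k$. If it holds for $m-1$, then $t_m\le|w_{m-1}|\le\eta'$. Thus $d_m=|x_{m-1}-\mu_mx_{m-1}|\le s_m+t_m\le\eta$, and the claim applies. Since $|w_{m-1}|\le1/(8c)$,
\[
|\mu_mw_{m-1}|=\sqrt{|w_{m-1}|^2-t_m^2}\le|w_{m-1}|-4ct_m^2 .
\]
By \eqref{step},
\[
|w_m|\le cd_m^2+|\mu_mw_{m-1}|\le|w_{m-1}|+2cs_m^2-2ct_m^2,
\]
which proves \eqref{ind}. It follows that $\sum d_m^2<\infty$, and hence $\sum\|Q_m-\Id\|^2<\infty$.

Set $U_m=A_k$ for $m\le k$ and $U_m=U_{m-1}Q_m^{-1}$ for $m>k$. Then $x_m=U_m^{-1}v$, so $G$ and $(U_m)$ satisfy the conditions of Definition \ref{roll}, except possibly for the sign of $\det U_m$, which is constant. The proof of (i) does not use this sign. It gives $U_m=g_m^{-1}a_m^{-1}A_m$ with $g_m\in G$, $a_m\to a$ and $G\subseteq aGa^{-1}$. The inclusion is an equality, because the two compact Lie groups have the same dimension and the same number of components. By \eqref{ops}, $((U_m),G)$ is a frame. If $\det U_m=-1$, we multiply all the $U_m$ on the left by a fixed hyperplane reflection and conjugate $G$ accordingly.
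\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $((A_m),G)$ and $((U_m),\Lambda)$ be frames given by Lemma \ref{frame} and Theorem \ref{rolling}(ii), in the reflection case and in the Schwarz case respectively. In particular $A_m\in SO(n)$ and $\sum\|A_m-A_{m-1}\|^2<\infty$. The group $\Lambda$ rolls by means of $(U_m)$ in the reflection case too. By Theorem \ref{rolling}(i), $A_m=a_mg_mU_m$ with $g_m\in\Lambda$ and $a_m\to a$. By \eqref{ops}, $((A_m),a\Lambda a^{-1})$ is a frame in the Schwarz case. Theorem \ref{conv} now gives (i) and (iii).

For (ii), consider first a finite sum $f=\sum c_j1_{C_j}$ with $c_j>0$ and nested compact sets $C_j$. Then $S_Hf=\sum c_j1_{S_HC_j}$, and the convergence follows from (i). Such functions are dense among the nonnegative elements of $L^p$. All the maps $A_mS_{H_m}\cdots S_{H_k}$ are nonexpansive, so the sequence is Cauchy for every nonnegative $f\in L^p$.
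\end{proof}

The frame also decides whether the rotations are needed.

\begin{theorem}\label{stable}
Let $((A_m),G)$ be a frame. In the reflection case let $\sym\in\F$, and in the Schwarz case let $\sym=S$. The following are equivalent.
\begin{enumerate}
\item[(i)] $(H_m)$ is stable for $\sym$ on $\K^n_n$.
\item[(ii)] $(H_m)$ is stable on $\C^n$, for $M$ in the reflection case and for $S$ in the Schwarz case.
\item[(iii)] The sets $A_m^{-1}Gx$ converge for every $x\in\R^n$.
\end{enumerate}
Moreover, $(H_m)$ is weakly universal for $\sym$ if and only if $G$ is transitive on $\Sn$.
\end{theorem}

\begin{proof}
Condition (iii) says that any two cluster points $a,b$ of $(A_m^{-1})$ satisfy $aGx=bGx$ for all $x$. Then $aL=bL$ for every $G$-invariant set $L$, so (i) and (ii) follow from Theorem \ref{conv}. Since (ii) implies (i) for $M$ or $S$, it remains to show that (i) implies (iii).

Fix $x$ and put
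\[
L=\conv(Gx)+B^n,\qquad L_k=\lim_{m\to\infty}A_m\sym_{H_m}\cdots\sym_{H_{k+1}}A_k^{-1}L .
\]
By \eqref{supp}, $\lambda(L_k)\ge\lambda(L)$ and $h_{L_k}\le\tau_kh_L$, where $\tau_kh_L\to h_L$. So every cluster point of $(L_k)$ is contained in $L$ and has the same volume. Hence $L_k\to L$. By (i), $A_m^{-1}L_k$ converges as $m\to\infty$. Thus $aL_k=bL_k$ for all $k$, and $aL=bL$. Cancelling $B^n$ and intersecting with the sphere of radius $|x|$ gives $aGx=bGx$.

If $(H_m)$ is weakly universal, each $L_k$ is a centered ball. Then so is $L$, and $Gx$ is a whole sphere. Conversely, if $G$ is transitive, every $G$-invariant element of $\K^n_n$ is a centered ball, and Theorem \ref{conv} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Part (i) is contained in Theorem \ref{stable}. For (ii), take a frame whose group $G$ rolls. By (a), $G$ contains a hyperplane reflection. If $G$ is transitive, it contains all of them, and so $G=O(n)$. Thus $(H_m)$ is universal if and only if $G=O(n)$. By Theorem \ref{rolling}, this holds if and only if no proper closed subgroup rolls.
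\end{proof}

In the plane both criteria become explicit.

\begin{corollary}\label{plane}
Let $H_m\subset\R^2$ be the line with angle $\theta_m$, and let $\mathcal Q$ be the set of integers $q\ge1$ such that $\sum_m\sin^2\big(q(\theta_m-\theta_{m-1})\big)<\infty$. Then $(H_m)$ is universal if and only if $\mathcal Q$ is empty. Otherwise, with $q=\min\mathcal Q$, it is stable for Steiner symmetrization on $\C^2$ if and only if $e^{2iq\theta_m}$ converges. In particular, every convergent sequence of lines is stable.
\end{corollary}

\begin{proof}
The proper closed subgroups of $O(2)$ containing a reflection are, up to a rotation, the dihedral groups $\mathbb D_q$ with mirrors at the angles $(\pi/q)\mathbb Z$. Let $U_m^{-1}$ be the rotation by $\phi_m$. Condition (b) is automatic, and (a) for $\mathbb D_q$ means that $\phi_m\equiv\theta_m$ modulo $\pi/q$. Thus $\mathbb D_q$ rolls if and only if $q\in\mathcal Q$, which proves the first claim.

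If $q=\min\mathcal Q$, Theorem \ref{rolling} gives a frame $((U_m),\mathbb D_q)$ which rolls, and we may choose the angles so that $\phi_m-\phi_{m-1}\to0$. Condition (iii) of Theorem \ref{stable} holds if and only if $\phi_m$ converges modulo $2\pi/q$. As the increments tend to $0$, this is equivalent to the convergence of $\phi_m$, and also to that of $e^{2iq\phi_m}=e^{2iq\theta_m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disc}(i)]
After multiplying $\Theta$ by a constant we may assume $ND(N)\le\Theta(N)$. Suppose that $(u_m^\perp)$ is not universal, so that some $\Lambda\ne O(n)$ rolls by means of $(U_m)$. The closed set $\Phi=\{u\in\Sn:R_{u^\perp}\in\Lambda\}$ is not the whole sphere, and $U_mu_m\in\Phi$ for large $m$. Choose $p\in\Sn$ and $r>0$ with $\operatorname{dist}(p,\Phi)\ge2r$. Let $\kappa>0$ be the measure of the cap $\{u:|u-p|\le r\}$.

Take $N$ large and put $\ell=\lceil3\Theta(2N)/\kappa\rceil$. Consider a block $J\subset(N,2N]$ of $\ell$ consecutive integers, with first element $j$. Every cap of measure $\kappa$ contains at least $\kappa\ell-2\Theta(2N)>0$ of the $u_m$ with $m\in J$. So $|U_ju_m-p|\le r$ for some $m\in J$, and therefore $\|U_m-U_j\|\ge r$. By the Cauchy--Schwarz inequality,
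\[
\sum_{i\in J}\|U_i-U_{i-1}\|^2\ge r^2/\ell .
\]
There are $\lfloor N/\ell\rfloor$ disjoint blocks. Distinguishing $\ell\le N$ from $\ell>N$, we get
\[
\frac{\kappa^2N}{16\,\Theta(2N)^2}\le\frac N{\ell^2}\le\frac2{r^2}\sum_{N<i\le2N}\|U_i-U_{i-1}\|^2+\frac1N .
\]
Summing over $N=2^s$ gives $\sum_s2^s\Theta(2^{s+1})^{-2}<\infty$. By Cauchy condensation $\sum\Theta(N)^{-2}<\infty$, a contradiction.
\end{proof}

\section{Examples of Non-Convergence}

In the first two examples we use that every $\sym\in\F$ sends $x+B^n$ to $P_Hx+B^n$. The first example, together with Corollary \ref{plane}, proves Theorem \ref{convhyp}.

\begin{example}[Convergent hyperplanes]
It suffices to treat $n=3$ and then take products with $\R^{n-3}$. Let $T_j\subset\mathbb S^2$ be a positively oriented equilateral geodesic triangle of area $1/j$ with a vertex at $e_3$. Divide each side into $N$ equal arcs. Going once around $T_j$ from $e_3$, compose the projections $P_{u^\perp}$ at the division points $u$.

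Along a side of length $s$, the composition acts on tangent vectors as parallel transport, followed by a contraction by $\cos^N(s/N)$ in the direction of the side. By the Gauss--Bonnet theorem, as $N\to\infty$ the full composition on $e_3^\perp$ tends to the rotation by the angle $1/j$. Choose $N=N_j$ so that the error in norm is at most $2^{-j-2}$, and list the division points of $T_1,T_2,\dots$ as $(u_m)$.

Then $u_m\to e_3$. On the other hand, after the $j$-th triangle the image of $e_1$ is within $1/4$ of the vector $e_1$ rotated by $1+\frac12+\dots+\frac1j$. So the symmetrals of $e_1+B^3$ do not converge.
\end{example}

The second example proves Theorem \ref{disc}(ii). As in the uniformly distributed examples of \cite[Section 5]{BBGV}, the directions turn slowly.

\begin{example}[Small discrepancy]
Let $\sum\Theta(N)^{-2}<\infty$. Put $N_0=0$, $\ell_j=\lceil\Theta(N_{j-1}+1)\rceil$ and $N_j=N_{j-1}+\ell_j$. Then $\sum\ell_j/\ell_{j+1}^2\le\sum\Theta(N)^{-2}$. Since $2/\ell_{j+1}\le1/\ell_j+\ell_j/\ell_{j+1}^2$, it follows that $\sum1/\ell_j<\infty$. Define
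\[
\theta_0=0,\qquad\theta_m=\theta_{m-1}+\delta_m,\qquad\delta_m=2\pi/\ell_j\quad\text{for }N_{j-1}<m\le N_j .
\]
Then $\sum\delta_m^2<\infty$. Let $N_{j-1}<N\le N_j$. Each complete turn contributes an error of at most $1$ to the number of points $e^{i\theta_m}$, $m\le N$, in a given arc. So the total error is at most $j-1+\ell_j$. This is $O(\Theta(N))$, because $j\le\ell_j\sum_i1/\ell_i$ and $\ell_j\le2\Theta(N)$.

Let $O_m$ be the rotation by $\theta_m$ in the plane of $e_1,e_2$. Let $z_m$ be independent copies of $\big(\sqrt{\xi_1^2+\xi_2^2},0,\xi_3,\dots,\xi_n\big)$, where $\xi$ is uniform on $\Sn$, and put $u_m=O_mz_m$. For $n=2$ there is no randomness.

For fixed $z$, the angles whose rotations carry $z$ into a cap $V$ form an arc. Hence the expectation of $\#\{m\le N:u_m\in V\}$ is $N\sigma(V)+O(\Theta(N))$, uniformly in $V$. For $n\ge3$ take a family of $N^{O(1)}$ caps, including the empty one, such that every cap lies between two of them whose measures differ by $O(1/N)$. By Hoeffding's inequality and the Borel--Cantelli lemma, almost surely the counts for these caps deviate from their expectations by $O(\sqrt{N\log N})$. Thus $ND(N)=O(\Theta(N))$ almost surely.

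Fix $k$, and put $x_k=O_ke_2$ and $x_m=P_{u_m^\perp}x_{m-1}$ for $m>k$. Set
\[
y_m=P_{e_2^\perp}O_m^{-1}x_m,\qquad y_m'=P_{e_2^\perp}O_m^{-1}x_{m-1}.
\]
Then $y_k=0$, $|y_m'|\le|y_{m-1}|+\delta_m$ and $y_m=P_{z_m^\perp}y_m'$. The vector $z_m$ is independent of $y'_m$, and $\mathbb E(z_m\cdot y)^2\ge|y|^2/n$ for $y\in e_2^\perp$. So $\mathbb E|y_m|^2\le(1-\frac1n)\mathbb E|y_m'|^2$. The triangle inequality in $L^2$, applied to the partial sums, gives $\sum_{m>k}\mathbb E|y_m'|^2\le4n^2\sum_{m>k}\delta_m^2$. Since $|x_{m-1}|^2-|x_m|^2=(z_m\cdot y_m')^2$,
\[
\mathbb E\big(1-\lim_m|x_m|^2\big)\le4n^2\sum_{m>k}\delta_m^2<1
\]
for large $k$. Hence with positive probability the balls $x_m+B^n$ do not tend to a centered ball, and $(u_m^\perp)$ is not universal.
\end{example}

The last example shows that Theorem \ref{main} does not extend to fiber symmetrization on $\C^n$, even when the angles are summable.

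\begin{example}[Fiber symmetrization]\label{fiber}
We work in $\R^2$. Put $d_m=10^{-m-2}$ and $c_0=1$, and define $\alpha_m\in(0,\pi/2)$ and $c_m$ by
\[
\tan\alpha_m=c_{m-1}^2d_m,\qquad c_m=c_{m-1}\cos\alpha_m .
\]
Then $\alpha_m\le d_m$ and $0.999<c_m\le1$. Let $(w_m,u_m)$ be the standard basis rotated clockwise by $\alpha_1+\dots+\alpha_m$, and let $L_m$ be the line spanned by $w_m$. We use the coordinates $[\xi,t]_m=c_m\xi w_m+(t/c_m)u_m$.

A direct computation gives $[\xi,t]_{m-1}\cdot w_m=c_m(\xi-td_m)$. If two points $[\xi,t]_{m-1}$ and $[\xi',t']_{m-1}$ have the same projection on $L_m$, their difference is $(t-t')u_m/c_m$. Therefore
\[
F_{L_m}C=\Big\{\big[\xi-td_m,\tfrac{t-t'}2\big]_m:\ [\xi,t]_{m-1},[\xi',t']_{m-1}\in C,\ \ \xi-\xi'=(t-t')d_m\Big\}.
\]

Let $Y_m$ be the compact set of all sums $\sum_{j>m}\pm d_j$. It is contained in $[-d_m/9,d_m/9]$, and $Y_{m-1}=(Y_m+d_m)\cup(Y_m-d_m)$. Put $T=\{0,\pm\frac12,\pm1\}$ and $C_0=[Y_0,T]_0$. Apply $F$ along the lines $L_1,L_1,L_2,L_2,\dots$ to obtain $C_1,C_2,\dots$. We claim that
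\[
C_{2m-1}=[Y_m,\{0,\pm1\}]_m\cup[Z_m,0]_m,\qquad C_{2m}=[Y_m,T]_m\cup[Z_m,0]_m,
\]
where $Z_m\subseteq\{\xi:d_m/3\le|\xi|\le3d_1\}$ and $Z_0=\emptyset$.

Assume the formula for $C_{2m-2}$, and consider a pair of its points with $\xi-\xi'=(t-t')d_m$ and $t>t'$. Neither point belongs to $[Z_{m-1},0]_{m-1}$, because the distance from $Z_{m-1}$ to $Y_{m-1}$ is at least $20d_m/9>d_m$. So $\xi,\xi'\in Y_{m-1}$, and $\xi-\xi'$ is within $2d_m/9$ of $0$ or $\pm2d_m$. This forces $t=1$, $t'=-1$, $\xi=y+d_m$ and $\xi'=y-d_m$ with $y\in Y_m$. These pairs, taken in both orders, produce $[Y_m,\{\pm1\}]_m$.

The pairs with $t=t'$ produce the points of height $0$ over $Z_{m-1}$ and over $Y_m+jd_m$, for $j\in\{0,\pm\frac12,\pm1,\pm\frac32,\pm2\}$. The value $j=0$ gives $Y_m$, and everything else lies in the range claimed for $Z_m$. This proves the formula for $C_{2m-1}$. The second symmetrization in $L_m$ turns $\{0,\pm1\}$ into $T$, which proves the formula for $C_{2m}$.

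All the distances between points of $C_{2m-1}$ are within $0.02$ of $\{0,1,2\}$. But $C_{2m}$ contains two points at distance $1/(2c_m)\in[0.5,0.51]$. The set of distances is invariant under isometries and depends continuously on the compact set. Hence $(C_m)$ does not converge in shape.
\end{example}

\end{document}
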